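\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\title{Nearly K\"ahler geometry without the Hermitian condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newenvironment{proof}{\par\noindent{\bf Proof} : \\}{ q.e.d.\par\medskip}
\begin{document}
\maketitle

\begin{abstract}
We study almost complex structures which satisfy the nearly K\"ahler equation $(\nabla_XJ)X=0$ on a Riemannian manifold, without assuming that they are compatible with the metric. Nagy's structure theorem is extended to this setting, with no strictness assumption. Exactly two further kinds of factors occur in the complete, simply connected case: Euclidean spaces with an affine $J$, and a two-parameter deformation of each of the spaces $L^3/L$ ($L$ compact and simple) and $Spin(8)/G_2$. We also show that if $J$ is kept orthogonal, the hypothesis $J^2=-1$ can be removed from Nagy's theorem.
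\end{abstract}

\section{Introduction}
Nearly K\"ahler manifolds are the geometries of weak holonomy $U(n)$ in the sense of Gray \cite{Gray1,Gray2}. They are defined by three conditions on a field of endomorphisms $J$ of a Riemannian manifold $(M,g)$:
$$J^2=-1,\qquad g(J\cdot,J\cdot)=g,\qquad (\nabla_XJ)X=0.$$
The last one says that $J\dot c$ is parallel along every geodesic $c$, and makes sense without the other two. As in \cite{Blair}, a field of endomorphisms satisfying it will be called {\it Killing}. It is {\it strict} if $\nabla_XJ\ne0$ for every tangent vector $X\neq0$.

Nagy \cite{Nagy2} proved that a complete, simply connected, strict nearly K\"ahler manifold is a product of $6$-dimensional manifolds, of homogeneous spaces of four types I--IV, and of twistor spaces over positive quaternionic K\"ahler manifolds. The homogeneous factors were listed in \cite{But,GM}; those of type II are $Spin(8)/G_2$ and the spaces $L^3/L$, with $L$ a compact, simple, simply connected Lie group. Inhomogeneous $6$-dimensional factors exist \cite{FH}. By the recently announced proofs of the LeBrun--Salamon conjecture \cite{OAI,HLW}, which we do not use, the twistor factors are homogeneous. The theorem has been developed further in the directions of parallel skew torsion \cite{CMS,MS} and of indefinite metrics \cite{Sch}, and anti-isometric $J$ were considered in \cite{EFS}. In all these works the structure is compatible with the metric.

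Our main result removes both the compatibility and the strictness assumption.

\begin{teo}\label{main}
Let $(M,g)$ be a complete, simply connected Riemannian manifold and let $J$ be an almost complex structure, not assumed orthogonal, with $(\nabla_XJ)X=0$. Then $(M,g,J)$ is a product whose factors belong to the following classes: \\
(a) Euclidean spaces with $J_x=J_0+\beta(x,\cdot)$, where $J_0$ is any linear complex structure and $\beta$ is a skew-symmetric product, $J_0$-antilinear in each variable, with $\beta(\beta(\cdot,\cdot),\cdot)=0$; \\
(b) K\"ahler manifolds; \\
(c) the strict nearly K\"ahler manifolds in Nagy's list: $6$-dimensional ones, homogeneous ones of type I--IV, and twistor spaces over positive quaternionic K\"ahler manifolds; \\
(d) the spaces $L^3/L$ and $Spin(8)/G_2$ with the invariant structures of type $II_{\theta,\lambda}$ of section 6, where $0<\theta<1$ and $\lambda\in U(1)$. \\
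Conversely, every such product satisfies $(\nabla_XJ)X=0$. It is strict if and only if all its factors are in (c) or (d).
\end{teo}

In class (d) the structure $J$ is not orthogonal, and $\theta\lambda^2$ is an invariant up to homothety. Thus each space of type II is the centre of a disc of solutions, while no other compact simply connected factor loses the Hermitian condition. Class (a) is a counterpart, for definite metrics, of the flat nearly pseudo-K\"ahler manifolds of Cort\'es and Sch\"afer \cite{CS}. The splitting also holds without completeness (theorem \ref{local}).

\begin{coro}\label{cor}
A complete Riemannian manifold with a strict Killing almost complex structure is compact, and its universal cover carries a strict nearly K\"ahler structure. On a compact, simply connected manifold with non-zero Euler characteristic every Killing almost complex structure is orthogonal.
\end{coro}

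The usual theory starts from the fact that $\nabla J$ is a $3$-form, parallel for the canonical connection. Neither property holds here. We decompose $T^{1,0}M$ according to the singular values of the $(2,0)$-part of $g$, which need not be constant. In section 3 we obtain quadratic identities for $\nabla J$ and a formula for the complex Hessian of the singular values. In section 4 these are used to split $\nabla J$ algebraically into $3$-forms and a nilpotent part, and in section 5 this splitting is shown to be parallel. The new compact factors are constructed and characterized in section 6, and the proof is completed in section 7. Nagy's theorem is used there to describe the factor on which $J$ is orthogonal; we do not reprove it.

In section 8 we show that the other algebraic condition may be dropped instead.

\begin{teo}\label{orth}
Let $A$ be a Killing field of isometries of the tangent bundle of a Riemannian manifold. Then $A+A^{-1}$ is parallel. Locally, and globally if $M$ is complete and simply connected, $(M,g,A)$ is a product on whose factors $A=\pm1$ or $A=\cos t+\sin t\,J$, with $t$ constant and $J$ nearly K\"ahler. In particular, Nagy's decomposition of $(M,g)$ holds if $M$ is complete and simply connected and $A$ is strict.
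\end{teo}

One cannot drop both conditions at once. On the unit sphere $S^7\subset\mathfrak{su}(3)$ the field $A_x=\mathrm{ad}_x$ is Killing, and it is strict because $\mathrm{ad}_X$ has rank at least $4$ for $X\ne0$. We do not classify general Killing endomorphisms, which include all Killing $2$-forms.

\section{Preliminaries}
Until section 7, $J$ is a Killing almost complex structure on a connected Riemannian manifold $(M,g)$. Tensors are extended complex linearly. We set $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,W)=g(R(X,Y)Z,W)$. Let $V=T^{1,0}M$; from now on $X,Y,Z,W,U$ lie in $V$. The connection $\bn=\nabla+\frac12(\nabla J)J$ preserves $J$, though not $g$ in general. Separating types, the Killing equation is equivalent to
\begin{equation}\label{kill}
\nabla_{\bar X}Y=\bn_{\bar X}Y,\qquad \nabla_XY=\bn_XY+\xi(X,Y),
\end{equation}
with $\xi:V\times V\to\overline V$ skew-symmetric. We put
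$$X\bullet Y=\overline{\xi(X,Y)},\qquad m_XY=X\bullet Y.$$
This product on $V$ is antilinear in each variable, and $J$ is strict iff $m_X\neq0$ for $X\ne0$.

By Takagi's factorization, $V$ has at each point a basis with
$$g(e_i,\bar e_j)=\delta_{ij},\qquad g(e_i,e_j)=\theta_i\delta_{ij},\qquad 0\le\theta_i<1.$$
The antilinear map $Q$ with $Qe_i=\theta_ie_i$ is characterized by $g(\overline{QX},Y)=g(X,Y)$, and vanishes iff $J$ is orthogonal. The linear map $\nu X=X-\overline{QX}$ identifies $V$ with its annihilator for $g$. We use on $V$ the Hermitian metric
$$\la X,Y\ra=g(\nu X,\bar Y)=g(X,\overline{\nu Y}),\qquad \la e_i,e_j\ra=w_i\delta_{ij},\qquad w_i=1-\theta_i^2,$$
and we define
\begin{gather*}
z(X,Y,Z)=g(\nabla_XY,\nu Z)=\la Z,X\bullet Y\ra,\qquad \sigma_X(Y,Z)=z(X,Y,Z)+z(X,Z,Y),\\
\Pi(X,Y,Z,W)=\la (X\bullet Y)\bullet Z,W\ra .
\end{gather*}

The eigenspaces $V_\theta=\ker(Q^2-\theta^2)$ are called {\it blocks}. A vector lying in a block is {\it homogeneous}, and $X\sim Y$ means that $X,Y$ lie in the same block. When a value $\theta>0$ is fixed we write
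$$B=V_\theta,\qquad C=B^\perp,\qquad w=1-\theta^2,$$
and denote by $X_B,X_C$ the components of $X$. The block $B$ has the real structure $x^*=Qx/\theta$. Its real form $E$ is Euclidean for $g(x,\bar y)$, and unit vectors of $E$ refer to this product. We work on a dense open set $M_0$ on which the blocks, and the finitely many other subspaces introduced below, form smooth bundles. There the $e_i$ can be chosen smooth.

\begin{lema}\label{first}
(i) $\sigma_X$ vanishes on $V_0\times V_0$, and $\sigma_X(v,v')=2\,d\theta(X)g(v,\bar v')$ for $v,v'\in E$. \\
(ii) If $v$ is a unit section of $E$ then, modulo $B\cap v^\perp$,
$$\nabla_{\bar Y}v\equiv\frac{d\theta(\bar Y)}{2\theta}\,v+\theta\sum_{e_j\in C}\frac{\overline{\sigma_Y(v,e_j)}}{\theta^2-\theta_j^2}\,e_j .$$
If $\sigma=0$ then $\nabla_{\bar Y}$ preserves every block. \\
(iii) $\nabla_{\bar Y}(\nu X)=\nu(\nabla_{\bar Y}X-Y\bullet QX)$.
\end{lema}
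\begin{proof}
Write $\nabla_X\bar e_i=\sum c_{ij}\bar e_j$. Differentiating $g(\bar e_i,\bar e_j)=\theta_i\delta_{ij}$ gives
$$\theta_jc_{ij}+\theta_ic_{ji}=d\theta_i(X)\delta_{ij}.$$
From $e_i=\nu e_i+\theta_i\bar e_i$ and $g(\nu e_i,\nu e_j)=-\theta_iw_i\delta_{ij}$ we get
$$\sigma_X(e_i,e_j)=(1+\theta_i^2)d\theta_i(X)\delta_{ij}+\theta_iw_jc_{ij}+\theta_jw_ic_{ji}.$$
These two equations give (i) and (ii). Since $\nabla_{\bar Y}$ preserves $V$, it preserves $\nu V$, so (iii) follows by comparing $(1,0)$-parts.
\end{proof}

Inserting (\ref{kill}) in the definition of $R$, and using $[X,Y]^{0,1}=2\xi(X,Y)$, we find
\begin{align}
R(X,\bar Z,Y,\nu W)&=-g((\bn_{\bar Z}\xi)(X,Y),\nu W),\label{ca}\\
R(X,Y,\bar Z,\overline{\nu W})&=-2\,\Pi(X,Y,Z,W).\label{cb}
\end{align}
Likewise $(R(X,Y)Z)^{0,1}=(\bn_X\xi)(Y,Z)-(\bn_Y\xi)(X,Z)$. If $\mathfrak S$ denotes the cyclic sum over $X,Y,Z$, the Bianchi identity then gives
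\begin{equation}\label{cc}
\mathfrak S\,(\bn_Z\xi)(X,Y)=0,\qquad R(X,Y,Z,\nu W)=-g((\bn_Z\xi)(X,Y),\nu W).
\end{equation}

A $\nabla$-parallel, orthogonal, $J$-stable splitting $TM=T_1\oplus T_2$ makes $J$ a product as well: for $t_i\in T_i$ the vector $(\nabla_{t_1}J)t_2=-(\nabla_{t_2}J)t_1$ lies in $T_1\cap T_2$.

Besides Nagy's theorem, we use three facts on nearly K\"ahler manifolds. One has $\bn\xi=0$ \cite{Kiri,BM}. A complete strict one is compact, with finite fundamental group \cite{Nagy1}. If there is a $\bn$-parallel orthogonal splitting $TM=E\oplus JE$, then the curvature of $\bn$ is parallel \cite[proof of corollary 3.1]{Nagy2}.

\section{Curvature properties}
We consider the tensor
$$K(X,Y,Z,W)=R(X,\bar Z,Y,\bar W)+R(Y,\bar Z,X,\bar W).$$
Its components $K_{ijkl}$ are symmetric in $ij$ and in $kl$, and $\overline{K_{ijkl}}=K_{klij}$. Since (\ref{ca}) is skew in $X,Y$, we have $R_{i\bar kjl}+R_{j\bar kil}=\theta_lK_{ijkl}$. Summing cyclically over $i,j,l$, and solving for $R$ by means of the Bianchi identity, we obtain
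\begin{gather}
\theta_lK_{ijkl}+\theta_iK_{jlki}+\theta_jK_{ilkj}=0,\label{K1}\\
3R_{ij\bar kl}=\theta_iK_{jlki}-\theta_jK_{ilkj}.\label{K2}
\end{gather}
A quadruple $(X,Y,Z,W)$ of homogeneous vectors is called {\it mixed} if $X\sim Z\not\sim Y\sim W$, and {\it crossed} if $(X,Y,W,Z)$ is mixed.

\begin{lema}\label{Klem}
If $K_{ijkl}\neq0$, then $(e_i,e_j,e_k,e_l)$ lies in one block, or is mixed, or is crossed. If the four $\theta$'s are positive, $K_{ijkl}$ is real. In the mixed case with $\theta_j>0$ we have $K_{ijkl}=-K_{ilkj}$.
\end{lema}
\begin{proof}
The tensor $\theta_k\theta_lK_{ijkl}$ is symmetric in $ij$ and in $kl$, and its cyclic sum over $i,j,l$ vanishes. Such a tensor is symmetric under exchange of the pairs, so
$$\theta_k\theta_lK_{ijkl}=\theta_i\theta_j\overline{K_{ijkl}}.$$
Hence $K_{ijkl}\ne0$ implies $\theta_i\theta_j=\theta_k\theta_l$, and $K_{ijkl}$ is real if this product is non-zero.

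Suppose that $K_{ijkl}\ne0$ and that not all four $\theta$'s vanish. By symmetry we may assume $\theta_l>0$ and then, by (\ref{K1}), that $\theta_jK_{ilkj}\neq0$. Thus also $\theta_i\theta_l=\theta_k\theta_j$, whence $\theta_i=\theta_k$. If this value is positive, then $\theta_j=\theta_l$. If it is zero, (\ref{K1}) reads $\theta_lK_{ijkl}=-\theta_jK_{ilkj}$. Exchanging $i$ and $k$ and conjugating gives $\theta_lK_{ilkj}=-\theta_jK_{ijkl}$, so again $\theta_j=\theta_l$. The last assertion is now (\ref{K1}), in which $K_{jlki}=0$.
\end{proof}

By (\ref{K2}) and the lemma, $\rho_{ijkl}=R_{ij\bar kl}$ is a real algebraic curvature tensor on the real form $E$ of each block with $\theta>0$. We extend $\rho$ complex linearly to these blocks, and by zero to all other homogeneous quadruples. By (\ref{K1}), $\rho(x,v,y,v)=-\theta K(x,v,y,v)$ on $E$.

\begin{lema}\label{Pilem}
Let $X,Y,Z,W$ be homogeneous. \\
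(i) $\Pi(X,Y,Z,W)=\overline{\Pi(Z,W,X,Y)}$, unless the quadruple is crossed. \\
(ii) The expression $\overline{\sigma_{X\bullet Y}(Z,W)}=\Pi(X,Y,Z,W)+\Pi(X,Y,W,Z)$ vanishes unless the quadruple is mixed or crossed. In the mixed case it equals $\frac16(\theta_Y^2-\theta_X^2)K(X,Y,Z,W)$.
\end{lema}
\begin{proof}
By (\ref{cb}), $2\Pi_{ijkl}=\Delta_{ijkl}-R_{ij\bar k\bar l}$ with $\Delta_{ijkl}=\theta_lR_{ij\bar kl}$. The term $R_{ij\bar k\bar l}$ is Hermitian and skew in $kl$. By (\ref{K2}) and lemma \ref{Klem}, $\Delta$ can be non-zero only in two situations. If $e_i\sim e_j$ and $e_k\sim e_l$, then $\Delta_{ijkl}=\frac13\theta_i\theta_l(K_{jlki}-K_{ilkj})$ is real, skew in $kl$ and symmetric in the pairs. Otherwise the quadruple is mixed or crossed, and for a mixed one $\Delta_{ijkl}=\frac13\theta_j^2K_{ijkl}$ and $\Delta_{ijlk}=-\frac13\theta_i^2K_{ijkl}$.
\end{proof}

Fix $\theta>0$. For $v,v'\in E$ and arbitrary $X,Y$, the two lemmas give
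\begin{equation}\label{sym}
\sigma_{v\bullet X}(v',Y)=-\sigma_{v'\bullet X}(v,Y)=\overline{\sigma_{v'\bullet Y}(v,X)},\qquad (m_{v'}m_v)^\dagger=m_vm_{v'},
\end{equation}
where $\dagger$ is the adjoint. We next compute the Hermitian form
$$\gamma(X,Y)=(\nabla d\log\theta)(X,\bar Y).$$

\begin{pro}\label{hess}
For a unit vector $v\in E$ put $\kappa_v(X,Y)=-\frac{w}{2\theta}\rho(X_B,v,Y_B^*,v)$. Then
\begin{equation}\label{E}
\gamma(X,Y)=\kappa_v(X,Y)+\la m_v^2X,Y\ra-\la m_vY,m_vX\ra+\sum_{e_j\in C}\frac{\sigma_X(v,e_j)\overline{\sigma_Y(v,e_j)}}{\theta^2-\theta_j^2}.
\end{equation}
Moreover, there is $\delta\in C$ such that for all $v\in E$
\begin{equation}\label{cyc}
\gamma(v,Y)=\overline{\sigma_Y(v,\delta)},\qquad\text{and}\qquad \mathfrak S\,\gamma(Z,X\bullet Y)=0.
\end{equation}
\end{pro}
\begin{proof}
Extend $v$ to a unit section of $E$ and differentiate $d\theta(X)=g(\xi(X,v),\nu v)$ along $\bar Y$. By (\ref{ca}) and lemma \ref{first} (iii),
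$$(\nabla d\theta)(X,\bar Y)=\theta R(X,\bar Y,v,\bar v)+\sigma_X(v,\nabla_{\bar Y}v)-\theta\la m_vY,m_vX\ra.$$
The middle term is given by lemma \ref{first} (i), (ii). The Bianchi identity and (\ref{cb}) give
$$2R(X,\bar Y,v,\bar v)=(K+\Delta-2\Pi)(X,v,Y,v)=2\kappa_v(X,Y)+2\la m_v^2X,Y\ra,$$
because mixed components with second and fourth arguments equal to $v$ vanish. This proves (\ref{E}).

Take $X=v$ in (\ref{E}). Since $\sigma_v(v,e_j)=-d\theta(e_j)$, we get the first part of (\ref{cyc}) with $\delta=-\sum_{e_j\in C}(\theta^2-\theta_j^2)^{-1}d\theta(\bar e_j)e_j$. Finally, $2d\theta(X\bullet Y)=\sigma_{X\bullet Y}(v,v)=0$, so $d\theta(\xi(X,Y))=0$. Differentiate this along $Z$, sum cyclically and use (\ref{cc}).
\end{proof}

\section{The algebraic type of the torsion}
This section takes place at one point of $M_0$. We say that $z$ is {\it alternating} on $(X,Y,U)$ if $z(X,Y,U)=z(Y,U,X)=z(U,X,Y)$. Let $\cW$ be the space of all $p$ such that $z$ is alternating on $(p,X,Y)$ for all $X,Y$. An {\it ideal} is a subspace $\mathcal I$ with $V\bullet\mathcal I\subset\mathcal I$. If an ideal $\mathcal I$ lies in $\cW$, then $\mathcal I^\perp$ is an ideal and $\mathcal I\bullet\mathcal I^\perp=0$. We will prove the following.

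\begin{pro}\label{alg}
The tensor $K$ vanishes on mixed quadruples. There is an orthogonal decomposition into ideals
$$V=\cN\oplus\cP,\qquad \cP=\bigoplus_{\theta\ge0}\cP_\theta,\qquad \cP_\theta\subset V_\theta\cap\cW,$$
such that $\cN\bullet(\cN\bullet\cN)=0$ and $\cP_\theta\bullet\cP_\theta=\cP_\theta$.
\end{pro}

Note that $z$ is then a non-degenerate $3$-form on each $\cP_\theta$, and that $\cP=V\bullet(V\bullet V)$.

\begin{lema}\label{W}
If $X,Y$ are homogeneous and $z$ is alternating on $(X,Y,U)$ for all $U$, then $X\bullet Y\in\cW$. In particular $p\bullet V\subset\cW$ for homogeneous $p\in\cW$.
\end{lema}
\begin{proof}
Let $Z,W$ be homogeneous. After exchanging $X$ and $Y$ if necessary, $(X,Y,Z,W)$ is not crossed. By lemma \ref{Pilem} (i),
$$z(X\bullet Y,Z,W)=\overline{z(Z\bullet W,X,Y)}=\overline{z(X,Y,Z\bullet W)}=z(Z,W,X\bullet Y).$$
The right side is skew in $Z,W$, so the third cyclic value agrees with these two.
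\end{proof}

\begin{lema}\label{Px}
Let $x$ be homogeneous, with $\sigma_{x\bullet X}(x,\cdot)=0$ for all $X$. Then $m_x^2$ is Hermitian, its image $\cP(x)$ satisfies $m_x\cP(x)=\cP(x)$, and $z$ is alternating on $(x,p,U)$ for all $p\in\cP(x)$ and $U\in V$.
\end{lema}
\begin{proof}
By lemma \ref{Pilem} (i), $m_x^2$ is Hermitian. Hence $m_x$ is bijective on $\cP(x)$ and preserves $\cP(x)^\perp=\ker m_x^2$. The hypothesis gives $z(x,p,U)=z(p,U,x)$. If $U\in\cP(x)$, exchanging $p$ and $U$ gives the remaining equality. If $U\perp\cP(x)$, both $z(x,p,U)$ and $z(U,x,p)$ vanish.
\end{proof}

Fix $\theta>0$. By (\ref{sym}), lemma \ref{Px} applies to every $v\in E$.

\begin{lema}\label{inB}
We have $\cP(v)\subset B$ for all $v\in E$. Moreover $\gamma(B,V\bullet V)=0$ and $\gamma(V,B\bullet V)=0$.
\end{lema}
\begin{proof}
Let $v$ be a unit vector and $m=m_v$. By lemma \ref{Px}, $\la Y,m^3X\ra=z(v,m^2X,Y)$ is skew in $X,Y$. As $\sigma_{mX}(v,\cdot)=0$, equation (\ref{E}) gives
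\begin{equation}\label{gm}
\gamma(Y,mX)=\kappa_v(Y,mX)+2\la Y,m^3X\ra,
\end{equation}
while (\ref{cyc}) gives
\begin{equation}\label{gc}
\gamma(Y,mX)-\gamma(X,mY)+\overline{\sigma_{X\bullet Y}(v,\delta)}=0.
\end{equation}
For $X,Y\in C$ the last term vanishes by lemma \ref{Pilem} (ii), so $\la Y,m^3X\ra=0$.

Now take $X\in C$ and $Y=v'\in E$. By (\ref{cyc}) and (\ref{sym}), the first and last terms of (\ref{gc}) both equal $\sigma_{v'\bullet\delta}(v,X)$. With $p=m^3v'\in\cP(v)$ we obtain
\begin{equation}\label{gp}
\la X,p\ra=\sigma_{v'\bullet\delta}(v,X)=\gamma(v',v\bullet X),\qquad X\in C.
\end{equation}
We have $\sigma_{v'\bullet\delta}(v,p)=0$ by lemma \ref{Px}, and $\sigma_{v'\bullet\delta}(v,p_B)=0$ by lemma \ref{Pilem} (ii). Taking $X=p_C$ gives $p_C=0$. Thus the image $\cP(v)$ of $m^3$ is orthogonal to $C$.

By (\ref{gp}) we now have $\gamma(B,B\bullet C)=0$, while $\gamma(B,B\bullet B)=\gamma(B,C\bullet C)=0$ by (\ref{cyc}) and lemma \ref{Pilem} (ii). Finally, (\ref{gm}) gives $\gamma(C,B\bullet V)=0$.
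\end{proof}

\begin{lema}\label{ideal}
For $\theta>0$, the space $\cP_\theta=\sum_{v\in E}\cP(v)$ is an ideal contained in $\cW$.
\end{lema}
\begin{proof}
Lemmas \ref{W}--\ref{inB} give $\cP(v)\subset\cW\cap B$. Write $y\in\cW$ as $y_1+y_0$ with $y_1\in\cP(v)$ and $m_v^2y_0=0$. Then $y_0\in\cW$, so
$$|m_vy_0|^2=z(v,y_0,m_vy_0)=-z(v,m_vy_0,y_0)=0.$$
Hence $B\bullet\cW\subset\cP_\theta$ and $B\bullet(\cW\cap C)=0$.

Let $p\in\cP_\theta$, $c\in C$ and $y=p\bullet c$. Then $y\in\cW$ by lemma \ref{W}, and $y\in C$ since $\la x,y\ra=-\la c,p\bullet x\ra=0$ for $x\in B$. So $p\bullet y=0$ and $|y|^2=-\la c,p\bullet y\ra=0$.
\end{proof}

Let $V'$ be the orthogonal complement of the $\cP_\theta$ with $\theta>0$. It is an ideal, contains $V_0$, and is the sum of its intersections with the blocks.

\begin{lema}\label{nomix}
We have $(V'\bullet V')\bullet V_\theta=0$ for all $\theta>0$, and $K$ vanishes on mixed quadruples.
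\end{lema}
\begin{proof}
On $V'$ we have $m_v^2=0$ for all $v\in E$. So $m_vm_{v'}=-m_{v'}m_v$ has square zero there, and is skew-Hermitian by (\ref{sym}). Therefore $B\bullet(B\bullet V')=0$. Let $X,Y\in C\cap V'$, $x\in B$ and $U=(X\bullet Y)\bullet x$. Then $x\bullet U=0$, so
$$|U|^2=\Pi(X,Y,x,U)=\overline{\Pi(x,U,X,Y)}=0.$$
This proves the first claim. By lemma \ref{Pilem} (ii), $K$ then vanishes on the mixed quadruples which do not involve $V_0$.

It remains to treat $K(a,x,b,y)$ for $a,b\in V_0$ and $x,y\in B$. Let $X,Y\in V'$ be homogeneous. By the first claim and lemma \ref{Pilem} (ii), $(X\bullet Y)\bullet b$ has no $B$-component unless one of $X,Y$ is in $V_0$ and the other in $B$. This holds for every $\theta>0$. Together with lemma \ref{Pilem} (i), it shows that $(a\bullet x)\bullet b\in B$, and
$$\la(a\bullet x)\bullet b,y\ra=\tfrac16\theta^2K(a,x,b,y).$$
Let $\cQ\subset B\cap(V'\bullet V')$ be the span of the vectors $(a\bullet x)\bullet b$. Since $K$ is Hermitian and $K(a,x,b,y)=-K(a,y^*,b,x^*)$, the space $\cQ$ is stable under $*$. Suppose that it contains a unit vector $v\in E$.

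For $X,Y\in V'\bullet V'$ and any unit $u\in E$, equation (\ref{E}) becomes
\begin{equation}\label{EQ}
\gamma(X,Y)=\kappa_u(X,Y)+\theta^{-2}\sum_{e_j\in V_0}z(X,e_j,u)\overline{z(Y,e_j,u)}.
\end{equation}
By lemma \ref{inB} the left side vanishes if $X\in\cQ$ or $Y\in B\bullet V$. Let $a\in V_0$ and $U=v\bullet a$. Since $v\in V'\bullet V'$, we have $U_B\in\cQ$. We use (\ref{EQ}) three times with $u=v$.
\begin{itemize}
\item For $X=Y=v$ it gives $z(v,a,v)=0$, that is $d\theta(a)=0$.
\item For $X=U_B$, $Y=U$ it gives $\kappa_v(U_B,U_B)=0$, because $z(U,e_j,v)=\sigma_U(v,e_j)=0$.
\item For $X=Y=U_B$ it then gives $z(U_B,a,v)=0$.
\end{itemize}
By lemma \ref{first} (i), $|U_B|^2=z(v,a,U_B)=-z(U_B,a,v)=0$. Now (\ref{EQ}) with $X=Y=U$ and arbitrary $u$ gives $z(U,b,u)=0$ for all $b\in V_0$. Thus $K(a,v,b,u)=0$ for all $a,b,u$, which means that $v\perp\cQ$. This contradiction shows that $\cQ=0$.
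\end{proof}

\noindent{\bf Proof of proposition \ref{alg}} : \\
By lemmas \ref{nomix} and \ref{Pilem}, $\Pi$ is Hermitian and skew in its last two arguments without exception. On $V'$ it therefore vanishes unless all four arguments lie in $V_0$. So the ideal $\cP_0=V'\bullet(V'\bullet V')$ equals $V_0\bullet(V_0\bullet V_0)$ and lies in $V_0$. As $m_xm_{x'}$ is sesquilinear in $(x,x')$, this ideal is spanned by the $\cP(x)$ with $x\in V_0$. Lemmas \ref{Px} and \ref{W} give $\cP_0\subset\cW$. Let $\cN$ be its orthogonal complement in $V'$. Then $\cN\bullet(\cN\bullet\cN)\subset\cN\cap\cP_0=0$. Each $\cP_\theta$ is spanned by products, so $\cP_\theta\bullet\cP_\theta=\cP_\theta$. q.e.d.

\section{Reducibility}
By (\ref{K2}) and proposition \ref{alg}, $R_{ij\bar kl}=\rho_{ijkl}$ for all indices. Define
$$S_{ijkl}=g((\bn_{e_k}\xi)(e_i,e_j),\nu e_l),\qquad S'_{ijkl}=g((\bn_{\bar e_k}\xi)(e_i,e_j),\nu e_l),$$
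and extend both multilinearly. By (\ref{cc}), $S_{ijkl}=-R_{ijkl}+\theta_l\rho_{ijkl}$, so $S$ {\it is an algebraic curvature tensor on} $V$. By (\ref{ca}), the Bianchi identity and (\ref{cb}),
\begin{equation}\label{Sp}
S'_{ijkl}=-\tfrac12R(e_i,e_j,\bar e_k,\nu e_l)=-\tfrac12w_l\,\rho_{ijkl}-\theta_l\Pi_{ijkl}.
\end{equation}

Below, $p,p'$ lie in $\cP$ and $n,n'$ in $\cN$. Differentiating $\xi(p,n)=0$ along a complex vector $t$ gives
\begin{equation}\label{der}
\begin{aligned}
g((\bn_t\xi)(p,n),\nu p')&=-z(p,\bn_tn,p'),\\
g((\bn_t\xi)(p,n),\nu n')&=-z(\bn_tp,n,n').
\end{aligned}
\end{equation}
We will also use the following remark:
\begin{equation}\label{obs}
\text{if $z(y,n,n')$ is skew in $n,n'$ for some $y\in V$, then it vanishes.}
\end{equation}
Indeed, we may assume $y\in\cN$, and then $|y\bullet n|^2=-z(y,y\bullet n,n)=0$. For a $4$-tensor $F$, we write $\mathfrak bF$ for its cyclic sum over the first three arguments.

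\begin{lema}\label{real}
Suppose $\theta>0$ and $\cP_\theta\ne0$. Then $d\theta=0$, the space $\cP_\theta$ is stable under $*$, and $S'(p,n,\cdot,\cdot)=0$ for $p\in\cP_\theta$.
\end{lema}
\begin{proof}
Since $\sigma_X(p,\cdot)=0$, lemma \ref{first} (i) gives $d\theta=0$, so $\gamma=0$. It also follows that $\sigma_x(y,e_j)$ is skew in $x,y\in B$. Define on $E$
$$F(x,y,x',y')=\la x'\bullet y',x\bullet y\ra+\Pi(x,y,x',y')-\sum_{e_j\in C}\frac{\sigma_x(y,e_j)\overline{\sigma_{x'}(y',e_j)}}{\theta^2-\theta_j^2}.$$
This tensor is skew in each pair, and is conjugated by exchanging the pairs. By (\ref{E}), $\Omega=F+\frac w{2\theta}\rho$ vanishes when its second and fourth arguments agree, so it is a $4$-form. Hence $F$ is symmetric in the pairs, and therefore real, and $\Omega=\frac13\mathfrak bF$. By (\ref{Sp}), on $B$ we have
\begin{equation}\label{SF}
S'_{ijkl}=\theta\,(F-\tfrac13\mathfrak bF-\Pi)_{ijkl}.
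\end{equation}
Extend $F$ multilinearly to $B$. For $p\in\cP_\theta$ the definition gives
\begin{equation}\label{Fp}
F(x,p,x',y')=2\la x'^*\bullet y'^*,x\bullet p\ra,\qquad\text{so that}\qquad F(n,p,\cdot,\cdot)=0.
\end{equation}
Thus $S'(p,n,x,n')=-\theta\,\Omega(p,n,x,n')=-\frac\theta3F(x,p,n,n')$ for $x,n,n'\in B$, and by (\ref{Sp}) the left side vanishes if $n$ or $n'$ lies in $C$. It is therefore skew in $n,n'$, and zero by (\ref{der}) and (\ref{obs}).

As $F(x,p,n,p')=0$ by pair symmetry, we get $F(x,p,n,y)=0$ for all $x,y\in B$. So $F$ and $\Omega$ vanish as soon as one argument is in $\cP$ and another in $\cN$. This gives $S'(p,n,\cdot,\cdot)=0$. By (\ref{Fp}) it also gives $n^*\bullet B\perp\cP_\theta$, so $n^*\in\cN$ by non-degeneracy.
\end{proof}

\begin{pro}\label{par}
On $M_0$, the distributions $\cN\oplus\overline{\cN}$ and $\cP_\theta\oplus\overline{\cP_\theta}$ are mutually $g$-orthogonal and $\nabla$-parallel.
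\end{pro}
\begin{proof}
They are $g$-orthogonal because $\cN$ and the $\cP_\theta$ are orthogonal and $Q$-stable. We have $S'(p,n,\cdot,\cdot)=0$ for all $p\in\cP$, by lemma \ref{real} and, for $p\in\cP_0$, by (\ref{Sp}). So (\ref{der}) shows that $\bn_{\bar Z}$ preserves $\cN$.

Next, $S(p,n,Z,p')=-z(p,\bn_Zn,p')$ is skew in $p,p'$. For $Z\in\cP$ it is then totally skew in $p,Z,p'$, and vanishes by the Bianchi identity. For $Z=n'$, pair symmetry shows that it is skew in $n,n'$. But
$$S(p,n,n',p')=-S(p,n,p',n')=z(\bn_{p'}p,n,n'),$$
so it vanishes by (\ref{obs}). Hence $\bn$ preserves $\cN$. Since $\cN$ is an ideal, $\nabla$ preserves $\cN\oplus\overline\cN$.

We may now assume $V=\cP$. Then $\sigma=0$, so $\nabla_{\bar Y}$ preserves the blocks. For $e_i\not\sim e_j$ this gives $g(\nabla_Ye_i,\bar e_j)=0$, while $g(\nabla_Ye_i,\nu e_j)=z(Y,e_i,e_j)=0$. So each $V_\theta\oplus\overline{V_\theta}$ is parallel.
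\end{proof}

The nilpotent factor is described as follows.

\begin{pro}\label{nil}
If $V\bullet(V\bullet V)=0$, then $\nabla^2J=0$. If moreover $M$ is complete and simply connected, it is the product of a K\"ahler manifold and a space of class (a).
\end{pro}
\begin{proof}
Let $\cZ=\{X:m_X=0\}$, which contains $V\bullet V$. Both $S$ and $S'=-\frac12w_l\rho_{ijkl}$ are now curvature tensors. Differentiating $\xi(\cZ,\cdot)=0$ shows that both vanish when their first two arguments lie in $\cZ$.

For $U\in V\bullet V$, equation (\ref{E}) and lemma \ref{inB} give $\kappa_v(B,U)=0$ for all $v$. As $\rho$ is a real curvature tensor, $\rho(U,\cdot,\cdot,\cdot)=0$, that is $(\bn_{\bar Z}\xi)(U,\cdot)=0$. Now differentiate $\bar\xi(\xi(X,Y),\cdot)=0$ along $t$:
$$(\bn_t\bar\xi)(\xi(X,Y),\cdot)+\bar\xi((\bn_t\xi)(X,Y),\cdot)=0.$$
For $t=Z$ the first term vanishes, so $\bn_Z\xi$ takes values in $\overline\cZ$. Thus $S$ vanishes when its last argument, hence when any argument, is orthogonal to $\cZ$. Therefore $S=0$. The first term now vanishes for $t=\bar Z$ too, and the same argument gives $S'=0$. So $\bn\xi=0$ on $M_0$, hence on $M$. The values of $\nabla J$ lie in its kernel, so $\nabla^2J=0$.

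Suppose $M$ complete and simply connected. The function $\frac12|J|^2$ has the parallel Hessian $t\mapsto|\nabla_tJ|^2$, which is a multiple of $g$ on each irreducible de Rham factor. By \cite{Tash}, a complete manifold carrying a function with Hessian $cg$, $c\neq0$, is Euclidean. So $J$ is parallel along the non-flat factors. It then commutes with the holonomy group and preserves each de Rham factor. On a non-flat factor $g(J\cdot,J\cdot)$ is parallel, hence equal to $g$, and the factor is K\"ahler. On the Euclidean factor $\beta=\nabla J$ is constant, which gives class (a).
\end{proof}

\section{Deformations of the spaces of type II}
Let $0\le\theta<1$ and $|\lambda|=1$. Let $\mathbb P$ be a real plane whose complexification has a basis $\varepsilon,\bar\varepsilon$. Define a complex structure $\iota$, an inner product $b$ and a real bilinear product $\Gamma$ on $\mathbb P$ by
\begin{gather*}
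\iota\varepsilon=i\varepsilon,\qquad b(\varepsilon,\bar\varepsilon)=1,\qquad b(\varepsilon,\varepsilon)=\theta,\\
\Gamma(\varepsilon,\varepsilon)=\lambda\bigl(\bar\varepsilon-\tfrac13\theta\varepsilon\bigr),\qquad \Gamma(\bar\varepsilon,\varepsilon)=\tfrac23\theta\bar\lambda\,\varepsilon.
\end{gather*}
Each $\Gamma(s,\cdot)$ is symmetric for $b$, since $b(\Gamma(\varepsilon,\varepsilon),\bar\varepsilon)=\frac23\theta\lambda=b(\varepsilon,\Gamma(\varepsilon,\bar\varepsilon))$. Put $s\circ t=\Gamma(s,t)+\Gamma(t,s)$.

\begin{lema}\label{plane}
The real algebra $(\mathbb P,\circ)$ is isomorphic to $\mathbb C$ with the product $\bar s\bar t$.
\end{lema}
\begin{proof}
The multiplication $\ell_\varepsilon$ by $\varepsilon$ has, in the basis $\varepsilon,\bar\varepsilon$, the matrix
$$\begin{pmatrix}-\frac23\theta\lambda&\frac23\theta\bar\lambda\\[1mm] 2\lambda&\frac23\theta\lambda\end{pmatrix}.$$
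So $\tr\ell_s=0$ for all $s$, $\tr\ell_\varepsilon^2=\frac89\theta^2\lambda^2+\frac83\theta$ and $\tr\ell_\varepsilon\ell_{\bar\varepsilon}=4-\frac49\theta^2$. Hence
$$\tr\ell_\varepsilon\ell_{\bar\varepsilon}-|\tr\ell_\varepsilon^2|\ge\tfrac43(1-\theta)(3+\theta)>0,$$
and the $\ell_s$, $s\in\mathbb P$, form a positive definite plane in $\mathfrak{sl}(\mathbb P)$. Its orthogonal line is spanned by a complex structure, which anticommutes with every $\ell_s$. In a corresponding complex coordinate $s\circ t=c\,\bar s\bar t$ with $c\neq0$, and a change of coordinate makes $c=1$.
\end{proof}

Consider $L^3/L$ or $Spin(8)/G_2$, with a nearly K\"ahler structure of type II and its canonical connection $D$. The isotropy representation is the complexification of the Lie algebra of $L$, or of $\mathbb R^7$. Each of these real representations has a unique invariant $3$-form up to scale. So the tangent bundle is $E\otimes\mathbb C$ for a $D$-parallel Euclidean bundle $E$, which can be chosen so that the torsion of $D$ is
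\begin{equation}\label{tor}
T(x\otimes s,y\otimes t)=-[x,y]\otimes\bar s\bar t.
\end{equation}
Here $[\cdot,\cdot]$ is the product defined by a parallel non-degenerate $3$-form on $E$.

\begin{defi}
Identify $\mathbb C$ with $\mathbb P$ by an isomorphism as in lemma \ref{plane}. The invariant structure $g=(\cdot,\cdot)_E\otimes b$, $J=1\otimes\iota$ is said to be of type $II_{\theta,\lambda}$.
\end{defi}

The connection $D+[\cdot,\cdot]\otimes\Gamma$ preserves $g$ and is torsion free, so it equals $\nabla$. Then (\ref{kill}) holds with $\xi(x\otimes\varepsilon,y\otimes\varepsilon)=\lambda[x,y]\otimes\bar\varepsilon$. So $J$ is Killing and strict, and $Q^2=\theta^2$. For $\theta>0$ the real form of $V$ is $E\otimes\varepsilon$, and the formula for $\xi$ shows that $\lambda^2$ is an invariant too. For $\theta=0$ we recover the nearly K\"ahler structure. We now prove the converse.

\begin{pro}\label{typeII}
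Suppose that $V=\cP_\theta$ for a constant $\theta>0$. Then there is a connection preserving $g$, $J$ and $\xi$. Locally $M$ is a product of manifolds obtained, by the above construction, from strict nearly K\"ahler manifolds with torsion of the form (\ref{tor}). If $M$ is complete and simply connected, it is a product of spaces of type $II_{\theta,\lambda}$, with possibly different $\lambda$.
\end{pro}
\begin{proof}
Let $\phi=z/w$, so that $\xi(e_i,e_j)=\sum\phi_{ijm}\bar e_m$. Define endomorphisms of $V$ by $\phi_ke_i=\sum\phi_{kim}e_m$ and $\bar\phi_ke_i=\sum\bar\phi_{kim}e_m$, and put
$$\Psi_{ijkl}=\sum_m\phi_{ijm}\phi_{klm},\qquad \Phi_{ijkl}=\sum_m\phi_{ijm}\bar\phi_{klm}.$$
In the proof of lemma \ref{real} we now have $F=2\Pi=2w\Phi$. So $\Phi$ is real, and (\ref{SF}) reads $S'=w\theta(\Phi-\frac23\mathfrak b\Phi)$. The natural action of $\phi_k$ and $\bar\phi_k$ on the form $\phi$ is given by
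$$(\phi_k\cdot\phi)_{ijl}=-\mathfrak b\Psi_{ijkl},\qquad (\bar\phi_k\cdot\phi)_{ijl}=-\mathfrak b\Phi_{ijkl}.$$

Define a connection on $V$ by $D^0_{e_k}=\bn_{e_k}+\theta\phi_k$ and $D^0_{\bar e_k}=\bn_{\bar e_k}$, and extend it to $\overline V$ by conjugation. The only non-zero components of $\bn_{e_k}g$ are $(\bn_{e_k}g)(e_i,\bar e_j)=\theta\phi_{kij}$. Hence $D^0$ preserves $g$, and comes from a metric connection on $E$. From the definitions of $S$ and $S'$,
\begin{align*}
(D^0_{e_k}\phi)_{ijl}&=w^{-1}S_{ijkl}+\theta(\Psi-\mathfrak b\Psi)_{ijkl},\\
(D^0_{\bar e_k}\phi)_{ijl}&=w^{-1}S'_{ijkl}-\theta\Phi_{ijkl}=-\tfrac23\theta\,\mathfrak b\Phi_{ijkl}.
\end{align*}
By the first line, $(D^0_{e_k}\phi)_{ijl}+\frac23\theta\,\mathfrak b\Psi_{ijkl}$ is an algebraic curvature tensor. It is skew in $i,j,l$, so it vanishes. Therefore
$$D_{e_k}=D^0_{e_k}-\tfrac23\theta\phi_k,\qquad D_{\bar e_k}=D^0_{\bar e_k}-\tfrac23\theta\bar\phi_k$$
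defines a metric connection on $E$ with $D\phi=0$.

Since $\Phi$ is real, the surjective maps $\phi,\bar\phi:\Lambda^2V\to V$ have the same Gram matrix. So $\bar\phi=\mathsf U\phi$ with $\mathsf U$ unitary and $D$-parallel, and $\overline{\mathsf U}\mathsf U=1$. Thus $\mathsf U$ is symmetric and has an orthonormal eigenbasis in $E$, with eigenvalues $u_k$. In this basis $\bar\phi_{ijk}=u_k\phi_{ijk}$, so $\phi_{ijk}=0$ unless $u_i=u_j=u_k$. The eigenbundles of $\mathsf U$ are then ideals, they define $\nabla$-parallel distributions, and we may assume $\mathsf U=\lambda^{-2}$.

Now $\lambda^{-1}\phi$ is a real $3$-form, defining a product $[\cdot,\cdot]$ on $E$. Identify $TM$ with $E\otimes\mathbb P$ by sending $x\otimes\varepsilon$ to $x\in V$. Then $g=(\cdot,\cdot)_E\otimes b$, $J=1\otimes\iota$, and the definition of $D$ says that $\nabla=D+[\cdot,\cdot]\otimes\Gamma$. By lemma \ref{plane}, we can write $TM=E\otimes\mathbb C$ so that the torsion of $D$ is (\ref{tor}). Let $(g_0,J_0)$ be the obvious Hermitian structure of $E\otimes\mathbb C$. It is $D$-parallel, and the torsion is a non-degenerate $3$-form of type $(3,0)+(0,3)$. So $(g_0,J_0)$ is strict nearly K\"ahler, with canonical connection $D$.

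Suppose $M$ complete and simply connected. Then $g_0$ is complete, being uniformly equivalent to $g$. By the facts recalled in section 2, $M$ is compact and $D$ has parallel curvature. So $M=G/H$, where $G$ is the transvection group of $D$ and $H$ its holonomy group. The Lie algebra $\mathfrak g=\mathfrak h\oplus\mathfrak m$ is of compact type and, by strictness, perfect; hence it is semisimple. It has an automorphism of order three, equal to $1$ on $\mathfrak h$ and to $\exp(2\pi J_0/3)$ on $\mathfrak m$.

Decompose $\mathfrak g$ into minimal ideals $\mathfrak g_i=\mathfrak h_i\oplus\mathfrak m_i$ stable under this automorphism. On none of them is it inner, since it would then be given by an element of $H$, and $H$ preserves $E$. By the classification of automorphisms of order three \cite{WG}, each factor is $L^3/L$, $Spin(8)/G_2$ or $Spin(8)/PSU(3)$. In each case $\mathfrak h_i\mathfrak m=\mathfrak m_i$, so $E$ is the sum of the invariant real forms $\mathfrak h_iE$ of the $\mathfrak m_i$. This excludes the last space, whose isotropy representation $S^3\mathbb C^3$ has no real form. Thus $E$, $D$ and $[\cdot,\cdot]$ split along factors of type II, and so does $(g,J)$.
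\end{proof}

\section{The classification}
It remains to pass from $M_0$ to $M$. No analyticity is needed for this.

\begin{teo}\label{local}
Let $J$ be a Killing almost complex structure on a connected Riemannian manifold. Near every point, and globally if $M$ is complete and simply connected, $(M,g,J)$ is the product of a strict nearly K\"ahler manifold, of a manifold as in proposition \ref{nil}, and of manifolds as in proposition \ref{typeII}.
\end{teo}
\begin{proof}
Define a smooth endomorphism $r$ of $V$, on all of $M$, by $\la rX,Y\ra=-\tr(m_Ym_X)$. On $M_0$ it is Hermitian, zero on $\cN$ and positive definite on $\cP$. By proposition \ref{par}, $M_0$ is locally a product with one factor for $\cN$ and one for each $\cP_\theta$. The factor of $\cP_0$ is nearly K\"ahler, so $r$ is $\bn$-parallel there. On the factors with $\theta>0$, $r$ is $D$-parallel by lemma \ref{real} and proposition \ref{typeII}.

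The characteristic polynomial of $r$ therefore has zero differential on a dense set, and is constant. So $\cN=\ker r$ and $\cP=\operatorname{im}r$ extend to smooth bundles over $M$. In the same way the eigenvalues of $Q^2$ on $\cP$ are constant, so each $\cP_\theta$ extends. Propositions \ref{alg} and \ref{par} then hold for these bundles on $M$, by continuity and because $r>0$ on $\cP$. We conclude by the de Rham theorem.
\end{proof}

\noindent{\bf Proof of theorem \ref{main} and corollary \ref{cor}} : \\
The decomposition follows from theorem \ref{local}, propositions \ref{nil} and \ref{typeII}, and Nagy's theorem applied to the strict nearly K\"ahler factor. Conversely, class (d) was checked in section 6. In class (a), the map $\beta(x,\cdot)$ anticommutes with $J_0$ and has square zero, so $J_x^2=-1$; and $\nabla J=\beta$ is skew. A nilpotent product has a kernel, so this class is never strict.

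For the corollary, note that the spaces in (c) and (d) are compact and carry strict nearly K\"ahler structures. A compact simply connected manifold has no factor in (a). The spaces in (d) are diffeomorphic to $L\times L$ or $S^7\times S^7$, which have zero Euler characteristic. q.e.d.

\section{Killing fields of isometries}
We finally prove theorem \ref{orth}. In this section $X,Y$ are real vectors. Differentiating the Killing equation and using the Ricci identity gives
$$(\nabla^2_{X,X}A)Y=R(Y,X)AX-AR(Y,X)X.$$
Since $A$ is orthogonal, $g((\nabla^2_{X,X}A)Y,AY)=-|(\nabla_XA)Y|^2$. Hence Gray's identity \cite{Gray1} remains valid:
\begin{equation}\label{gray}
|(\nabla_XA)Y|^2=R(Y,X,X,Y)-R(Y,X,AX,AY).
\end{equation}
In particular $(\nabla_XA)Y=0$ when $X,Y$ span a plane on which $A$ is a rotation. The tensor $g((\nabla_XA)Y,AZ)$ is a $3$-form, and it vanishes when two of its arguments lie in such a plane. Using an orthonormal basis $f_j$ in which $A$ has its normal form, we deduce that
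$$d\tr A=0,\qquad \sum_j(\nabla_{Af_j}A)f_j=0.$$

The last sum does not depend on the orthonormal basis. Put $a_{ijk}=g((\nabla_{f_i}A)f_j,f_k)$ and take its divergence:
$$\sum_{i,j,k}a_{ijk}a_{kji}+\sum_{i,j}g((\nabla^2_{f_i,Af_j}A)f_j,f_i)=0.$$
We commute the derivatives in the second sum. By the Killing equation, the commuted term is a trace of the Hessian of $\tr A$, so it vanishes. The curvature term is
$$\sum_{i,j}\bigl(R(f_i,Af_j,Af_j,f_i)-R(Af_i,Af_j,f_j,f_i)\bigr),$$
which equals $\sum a_{ijk}^2$ by (\ref{gray}). Thus $\sum(a_{ijk}+a_{kji})^2=0$, and $a_{ijk}$ is totally skew. This means that $A+A^{-1}$ is parallel.

Its eigenbundles are parallel and $A$-stable, so $(M,g,A)$ splits along them as in section 2. For an eigenvalue $\pm2$ we have $A=\pm1$. For an eigenvalue $2\cos t\ne\pm2$, the field $J=(A-\cos t)/\sin t$ is an orthogonal Killing almost complex structure. If $A$ is strict, only factors of the second kind occur and they are strict, so Nagy's theorem applies. q.e.d.

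\end{document}
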